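\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cY{\mathcal{Y}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Dr}{Dr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Almost all matroids of a fixed rank are paving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each fixed $d\geq 3$ it is shown that almost all matroids of rank $d$ on $n$ elements are paving, and hence split.
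For both properties the proportion of exceptions is $n^{-c_dn}e^{O(n)}$, with an explicit constant $c_d>0$.
The proof rests on an independence theorem for random packings, which also determines the number of hyperplanes of each size in a typical matroid.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The goal of this paper is to describe a typical matroid of a given rank.
We prove that, in each fixed rank $d\geq3$, almost all matroids are paving.
As a consequence, the polyhedral theory of split matroids due to Joswig and Schr\"oter \cite{JS17} applies to almost every matroid of fixed rank or corank.

A matroid of rank $d$ is \emph{paving} if all its sets of size $d-1$ are independent.
In 1970 Crapo and Rota speculated that these matroids predominate in any asymptotic enumeration \cite{CR70}.
Mayhew, Newman, Welsh and Whittle turned this into the conjecture that almost all matroids on $n$ elements are paving \cite[Conjecture~1.6]{MNWW11}.
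The \emph{split matroids} form a larger class, defined by a compatibility condition on the facets of the matroid polytope.
The paving conjecture is the reason given in \cite{JS17} for expecting that almost all matroids are split.
The appendix of that paper supports this rank by rank.
For instance, in rank three the paving matroids make up $52$, $78$ and $91$ percent of the isomorphism classes on $10$, $11$ and $12$ elements.

The known comparisons between all matroids and paving matroids are on a logarithmic scale.
Pendavingh and van der Pol obtained such a result for all ranks taken together \cite{PP15}.
For fixed $d$ they showed that the number $m(d,n)$ of matroids of rank $d$ on $n$ elements exceeds the number of paving ones by a factor of at most $\exp(O(n^{d-2}\log n))$ \cite{PP17}.
The logarithm of $m(d,n)$ was then determined up to $o(n^{d-1})$ by van der Hofstad, Pendavingh and van der Pol for $d\geq4$ \cite{HPP22}, and by Kwan, Sah and Sawhney for $d=3$ \cite{KSS23}; see also Bennett and Frieze \cite{BF26}.
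Recently Lee reduced the error to $o(n^{d-1-1/d})$ for $d\geq 4$ \cite{Lee26}.
All these estimates allow the proportion of paving matroids to tend to zero.

Our main result is that this proportion tends to one, and we find the rate (Theorem~\ref{thm:main}).
For fixed $d\geq3$ the proportion of non-paving matroids and the proportion of non-split matroids are both
\[
n^{-c_dn}\,e^{O(n)}\,,\qquad\text{where}\quad c_3=\tfrac13\,,\quad c_4=\tfrac58\quad\text{and}\quad c_d=1-\tfrac1d\ \text{ for } d\geq5 \enspace .
\]
This settles the fixed rank form of the question of Crapo and Rota.
Paving matroids also predominate among the isomorphism classes (Theorem~\ref{thm:unlabeled}).
We do not settle the conjecture in \cite{MNWW11}, which is governed by ranks close to $n/2$.

The method also tells us which paving matroids are typical.
Any bounded number of small sets, no two of which share $d-1$ elements, are hyperplanes asymptotically independently of each other (Theorem~\ref{thm:local}).
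It follows that the largest hyperplane of almost every matroid has $d+1$ elements for $d\geq6$, and six elements for $d=4$.
For $d=3$ and $d=5$ it has six or seven elements, and the number of hyperplanes of size seven has a Poisson limit (Corollary~\ref{cor:sizes}).
In particular, almost no matroid of fixed rank is sparse paving.
For $d\geq4$ the proportion of those is $\exp(-(1+o(1))\,n^{(d+1)/2}/(d+1)!)$ (Theorem~\ref{thm:sparse}).

A paving matroid is a packing of subsets in which every $(d{-}1)$-set is covered at most once.
A dependent $(d{-}1)$-set may affect as few as $O(n)$ of the $(d{-}1)$-sets, which is far below the error terms quoted above.
So we estimate ratios of counts rather than the counts themselves.
The key result says that \emph{any} family of $g$ sets of size $d-1$ is left uncovered by a random packing with probability at most $(6n^{-1/d})^g$ (Theorem~\ref{thm:vacancy}).
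The scale $n^{-1/d}$ is the one in a conjecture of Kahn on random matchings in regular linear hypergraphs.
That conjecture holds for graphs \cite{KK98} and fails in general \cite{Lee24}.
An averaged version, which gives the probability that one given set is uncovered in a random partial Steiner system, is proved in \cite{Lee26}.

Our proof starts with a variational problem, whose solution tilts the random packing in favor of uncovered sets.
The tilted distribution satisfies the desired bound by construction.
This resembles the passage to a spread link in \cite{ALWZ21,KZ24}.
Next we derive mean field equations for the tilted distribution, following the idea of Chatterjee \cite{Cha07} and Chatterjee and Dey \cite{CD10}.
Finally, a monotonicity argument shows that these equations force the tilt to be trivial.

\section{Packings and their mean field equations}\label{sec:packings}
\noindent
We fix $d\geq3$ once and for all, and $n$ is always sufficiently large.
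A \emph{$(d,n)$-matroid} is a matroid of rank $d$ on $[n]=\{1,\dots,n\}$, and a \emph{hyperplane} is a flat of rank $d-1$.
Our reference for matroids is Oxley \cite{Oxl11}.
We write $A+v$ for $A\cup\{v\}$ and $A-B$ for the set difference.
A factor $e^{O(n)}$ lies between $e^{-Cn}$ and $e^{Cn}$ for some constant $C$.

A \emph{site} is a subset of $[n]$ with $d-1$ elements, and $V_n$ is the set of all sites.
For $H\subseteq[n]$ let $\partial H$ be the set of sites contained in $H$.
A \emph{block} is a subset of $[n]$ with at least $d$ elements.
It is \emph{small} if it has $d$ or $d+1$ elements.
Given $V\subseteq V_n$, a block $H$ is \emph{admissible} if $\partial H\subseteq V$.
A \emph{packing} of $V$ is a set $\omega$ of admissible blocks, no two of which contain a common site.
We let $\partial\omega=\bigcup_{H\in\omega}\partial H$, and we call the sites in $V-\partial\omega$ \emph{vacant}.
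The number of packings of $V$ is $Z(V)$, and we abbreviate $Z_n=Z(V_n)$.

The blocks and the vacant sites of a packing $\omega\neq\{[n]\}$ of $V_n$ are the hyperplanes of a paving $(d,n)$-matroid, and this is a bijection \cite[Prop.~2.1.24]{Oxl11}.
So there are $Z_n-1$ paving $(d,n)$-matroids.
The \emph{sparse paving} ones are those in which each block has size $d$.

Adding an element to a set of size $k\geq d$ creates $\binom{k}{d-2}\geq k$ new sites. Hence
\begin{equation}\label{eq:growth}
|\partial H| \ \geq \ d(j+1)+\tbinom j2 \qquad\text{if } |H|=d+j \text{ and } j\geq 0\enspace .
\end{equation}
The following parameters are used throughout:
\[
p \ = \ \Bigl(\frac yn\Bigr)^{1/d} \quad\text{and}\quad q \ = \ 6p\,,\qquad\text{where}\quad
y \ = \ \begin{cases}\sqrt3-1&\text{if } d=3\,,\\ 1&\text{if } d\geq4\,.\end{cases}
\]
The constant $\sqrt3-1$ solves $y+y^2/2=1$, and it occurs already in \cite{KSS23}.
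As $nq^d\leq6^d$, inequality \eqref{eq:growth} shows that for each site $F$ we have
\begin{equation}\label{eq:blocksum}
\sum_{\text{blocks } H\supset F}q^{|\partial H|} \ \leq \ \sum_{j\geq0}\frac{(nq^d)^{j+1}}{(j+1)!} \ = \ O(1)\enspace .
\end{equation}

To prove that almost all matroids are paving it is enough to study uniformly random packings of $V_n$.
The sharp rate and the comparison with sparse paving matroids need slightly more generality.

\begin{definition}
A non-empty set $V\subseteq V_n$ is \emph{$\kappa$-complete} if for each $F\in V$ there are at most $\kappa$ elements $v\notin F$ such that $F+v$ is not admissible.
\end{definition}

We also choose an \emph{activity} $\tau\in(0,1]$, where $\tau=1$ if $d=3$.
Put $\tau_H=1$ if $|H|=d$ and $\tau_H=\tau$ for all larger blocks.
Let $\tau_\omega=\prod_{H\in\omega}\tau_H$, and let $Z_\tau(V)$ be the sum of $\tau_\omega$ over all packings of $V$.
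For a vector $x$ indexed by sites and a set $S$ of sites we write $x_S=\prod_{F\in S}x_F$.

Until the end of Section~\ref{sec:vacant} the number $\kappa$ is fixed, and $V$ is $\kappa$-complete.
Error terms may depend on $d$, on $\kappa$ and on quantities declared fixed or bounded.
They are uniform in $V$, in $\tau$ and in the sites involved.

Let $F\in V$.
If $F+v$ is admissible, then so is $F+v+v'$ for all but $d\kappa$ further elements $v'$; to see this apply the definition to the $d$ sites in $F+v$.
Thus $F$ lies in $O(1)$ inadmissible blocks of size $d$ and in $O(n)$ inadmissible blocks of size $d+1$.
By \eqref{eq:growth} we get
\begin{equation}\label{eq:missing}
\sum_{H\supset F\text{ small, inadmissible}}p^{|\partial H|} \ = \ O(1/n)\enspace .
\end{equation}
For a positive vector $u\in\RR^V$ we define $\Phi(u)\in\RR^V$ by
\[
\Phi(u)_F \ = \ u_F+\sum_{H\supset F\text{ small, admissible}}\tau_H\,u_{\partial H}\enspace .
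\]
The choice of $y$ ensures that $\Phi(p,\dots,p)_F=1+o(1)$.
Indeed, the blocks of size $d$ contribute $y+o(1)$.
Those of size $d+1$ contribute $y^2/2+o(1)$ if $d=3$, and $o(1)$ otherwise.

In the coordinates $u_F=pe^{x_F}$ the Jacobian of $\Phi$ at $x=0$ is
\[
Q_V \ = \ pI+\sum_{H\text{ small, admissible}}\tau_H\,p^{|\partial H|}\,\mathbf 1_{\partial H}\mathbf 1_{\partial H}^\top\enspace ,
\]
where $\mathbf 1_S$ is the characteristic vector of $S$.
We write $\|\cdot\|$ for the maximum norm and for the associated operator norm.

\begin{lemma}\label{lem:inverse}
The matrix $Q_V$ is invertible, and $\|Q_V^{-1}\|=O(1)$.
\end{lemma}
\begin{proof}
First consider $Q=Q_{V_n}$.
This matrix is symmetric, and $\|Q\|=O(1)$ by \eqref{eq:blocksum}.
The blocks of size $d$ contribute $p^d((n-d+1)I+J)$, where $J$ is the adjacency matrix of the Johnson graph on the sites.
The least eigenvalue of $J$ is $-(d-1)$; see \cite[Theorem~9.1.2]{BCN89}.
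The other summands are positive semidefinite, so each eigenvalue of $Q$ is at least $1/2$.

The entry $Q_{FG}$ only depends on $|F\cap G|$.
The matrices with this property form an algebra of dimension $d$, whence $Q$ has at most $d$ distinct eigenvalues $\lambda_i$.
Expanding $\prod_i(I-Q/\lambda_i)=0$ expresses $Q^{-1}$ as a polynomial in $Q$ of degree less than $d$ with bounded coefficients.
Thus $\|Q^{-1}\|=O(1)$.

For general $V$ let $\rho:\RR^{V_n}\to\RR^V$ be the coordinate projection.
By \eqref{eq:missing} we have $\|Q_V\rho-\rho Q\|=O(1/n)$.
This gives $\|Q_V(\rho Q^{-1}\rho^\top)-I\|=O(1/n)$, and the claim follows.
\end{proof}

The next result controls the approximate solutions of the \emph{mean field equations}, which are the equations \eqref{eq:meanfield} with $\delta=0$.

\begin{proposition}\label{prop:monotone}
Let $\delta>0$ be sufficiently small.
Suppose that $\mu\in[1,\infty)^V$ and a positive vector $u\in\RR^V$ satisfy
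\begin{equation}\label{eq:meanfield}
\bigl|\,(\mu_F-1)u_F+\Phi(u)_F-1\,\bigr| \ \leq \ \delta\qquad\text{for all } F\in V\enspace .
\end{equation}
Then there is a vector $u^*$ with $u^*_F=(1+O(\delta)+o(1))\,p$ for all $F\in V$ such that
\[
\sum_{F\in V}(\mu_F-1)(u_F-u_F^*) \ \leq \ 0\enspace .
\]
If all $\mu_F$ are equal to one, then $u=u^*$.
\end{proposition}
\begin{proof}
Put $w_F=(\mu_F-1)u_F+\Phi(u)_F$.
We first solve $\Phi(u^*)=w$.
Consider the map $x\mapsto x-Q_V^{-1}(\Phi(pe^x)-w)$ on the ball $\|x\|\leq\varepsilon\leq 1$.
On that ball the Jacobian of $x\mapsto\Phi(pe^x)$ differs from $Q_V$ by $O(\varepsilon)$ in norm.
By Lemma~\ref{lem:inverse} our map has Lipschitz constant $O(\varepsilon)$, and it moves the origin by $O(\delta)+o(1)$.
For a suitable $\varepsilon=O(\delta)+o(1)$ it is therefore a contraction of the ball into itself.
Its fixed point $x$ yields $u^*=pe^x$.

Now multiply the equation $(\mu_F-1)u_F+\Phi(u)_F-\Phi(u^*)_F=0$ by $\log(u_F/u_F^*)$, and sum over $F$.
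The result is
\[
\sum_F(\mu_F-1)u_F\log\frac{u_F}{u_F^*}+\sum_F(u_F-u_F^*)\log\frac{u_F}{u_F^*}
+\sum_H\tau_H\,(u_{\partial H}-u^*_{\partial H})\log\frac{u_{\partial H}}{u^*_{\partial H}} \ = \ 0\enspace ,
\]
where $H$ ranges over the small admissible blocks.
Each term of the last two sums is non-negative.
So the first sum is at most zero, and the asserted inequality follows from $u_F\log(u_F/u_F^*)\geq u_F-u_F^*$.
If all $\mu_F$ equal one, then the second sum vanishes, which means that $u=u^*$.
\end{proof}

\section{Vacant sites of a random packing}\label{sec:vacant}
\noindent
We want to show that the sites of a random packing are vacant almost independently, each with probability about $p$.
Up to and including Theorem~\ref{thm:vacancy} all blocks are admissible and all packings are packings of $V$.

For $\mu\in[1,\infty)^V$ give the packing $\omega$ the weight $\tau_\omega\,\mu_{V-\partial\omega}$, and let $W(\mu)$ be the total weight of all packings.
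Since $W$ is a polynomial, the function
\begin{equation}\label{eq:variational}
W(\mu)\,\exp\Bigl(-2p\sum_{F\in V}\mu_F\Bigr)
\end{equation}
attains its maximum on $[1,\infty)^V$.
\emph{We fix a maximizer $\mu$.}
The symbols $\PP$ and $\EE$ refer to a packing $\omega$ drawn with probability proportional to its weight.
In the end it will turn out that $\mu$ is the all-ones vector.
We define
\[
\xi_F(\omega) \ = \ \begin{cases}1/\mu_F&\text{if $F$ is vacant in $\omega$}\,,\\ 0&\text{otherwise}\,.\end{cases}
\]
Note that $0\leq\xi_F\leq1$, and that deleting blocks from $\omega$ can only increase $\xi_F$.

\begin{lemma}\label{lem:spread}
We have $\EE\,\xi_S\leq q^{|S|}$ for each $S\subseteq V$.
If $\mu_F>1$, then $\EE\,\xi_F=2p$.
In particular, $\mu_F\leq1/p$ for all $F\in V$.
\end{lemma}
\begin{proof}
For each non-negative vector $h$ the maximality of $\mu$ gives
\[
\EE\prod_{F\in V}(1+h_F\xi_F) \ = \ \frac{W(\mu+h)}{W(\mu)} \ \leq \ \exp\Bigl(2p\sum_{F\in V}h_F\Bigr)\enspace .
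\]
The choice $h=\mathbf 1_S/(2p)$ yields $\EE\,\xi_S\leq(2ep)^{|S|}\leq q^{|S|}$.
If $\mu_F>1$, then the derivative of \eqref{eq:variational} with respect to $\mu_F$ vanishes.
This says that $2p=\EE\,\xi_F\leq1/\mu_F$.
\end{proof}

For $S\subseteq V$ let $\omega^S$ arise from $\omega$ by deleting each block which contains a site from $S$.
The ways of undoing this are counted by
\[
A_S(\omega) \ = \ \sum_\gamma\tau_\gamma\,\mu_{S-\partial\gamma}\,\xi_{\partial\gamma-S}(\omega)\enspace ,
\]
where $\gamma$ ranges over the packings in which each block contains a site from $S$.
Here the subscript of $A$ does not denote a product.
The empty packing shows that $A_S\geq1$.
For a single site we have $A_F=\mu_F+\sum_{H\supset F}\tau_H\xi_{\partial H-F}$.

\begin{lemma}\label{lem:removal}
For each $S\subseteq V$ and each real function $f$ on the packings we have
\[
\EE\bigl[\xi_S(\omega)f(\omega)\bigr] \ = \ \EE\bigl[f(\omega^S)/A_S(\omega^S)\bigr]\enspace .
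\]
Moreover, $A_S(\omega^S)\leq\prod_{F\in S}A_F(\omega^S)$.
\end{lemma}
\begin{proof}
Let $\omega'$ be a packing in which all sites of $S$ are vacant.
The packings $\omega$ with $\omega^S=\omega'$ are the unions $\omega'\cup\gamma$, where $\gamma$ is as above and all sites of $\partial\gamma$ are vacant in $\omega'$.
Adding $\gamma$ multiplies the weight by $\tau_\gamma\xi_{\partial\gamma}(\omega')$.
Hence
\[
\PP(\omega^S=\omega') \ = \ \PP(\omega=\omega')\,\xi_S(\omega')\,A_S(\omega')\enspace ,
\]
which gives the identity.

For the inequality it suffices to show that $A_{S+F}\leq A_SA_F$ whenever $F\notin S$ and all sites of $S+F$ are vacant.
Sort the terms $\gamma$ of $A_{S+F}$ by the set $\gamma_0$ of those blocks which contain a site from $S$.
Either $\gamma=\gamma_0$, or $\gamma=\gamma_0+H$ for a block $H\supset F$.
The term of $\gamma$ is the term of $\gamma_0$ in $A_S$ multiplied by $\mu_F$ or by $\tau_H\xi_{\partial H-F}$, respectively.
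\end{proof}

The main part of $A_F$ comes from the small blocks. We put
\[
B_F \ = \ \sum_{H\supset F\text{ small}}\tau_H\,\xi_{\partial H-F}\,,\qquad a_F \ = \ \mu_F+B_F\qquad\text{and}\qquad u_F \ = \ 1/a_F\enspace .
\]
These are random variables.
We will see that $u$ nearly solves the mean field equations.

A quantity is \emph{negligible} if it is $O(n^{-K})$ for every fixed $K$, and an event is negligible if its probability is.
Let $\ell=\lceil\log n/\sqrt{\log\log n}\,\rceil$.
Then $e^{O(\ell)}=n^{o(1)}$, while $(C/\ell)^\ell$ is negligible for each constant $C$.

\begin{lemma}\label{lem:regular}
There is a function $L=L(n)=n^{o(1)}$ such that the following hold outside a negligible event.
\begin{enumerate}[(i)]
\item Each block of $\omega$ has at most $\ell$ elements.
\item For each block $R$ of size $d$ we have $\sum_v\xi_{\partial(R+v)-\partial R}\leq\ell$, where $v\notin R$ ranges over the elements for which $R+v$ is admissible.
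\item For each $F\in V$ we have $B_F\leq L/p$ and $\sum_{H\supset F,\,|H|=d+2}\xi_{\partial H-F}\leq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
A block $H$ belongs to $\omega$ with probability $\tau_H\EE\,\xi_{\partial H}\leq q^{|\partial H|}$.
By \eqref{eq:growth} the sum of these bounds over all blocks of size greater than $\ell$ is $O\bigl(n^{d-1}q^{\binom{\ell-d}2}\bigr)$.
This proves (i).

Denote the summands in (ii) by $x_v\in[0,1]$.
The sets $\partial(R+v)-\partial R$ are pairwise disjoint, and each has at least $d$ members.
Lemma~\ref{lem:spread} gives
\[
\EE\,(1+\ell)^{\sum_vx_v} \ \leq \ \EE\prod_v(1+\ell x_v) \ \leq \ (1+\ell q^d)^n \ = \ e^{O(\ell)}\enspace .
\]
Now (ii) follows from Markov's inequality and a union bound over $R$.

For (iii) let $X_j$ be the sum of $\xi_{\partial H-F}$ over the blocks $H\supset F$ with $|H-F|=j$, where $j\in\{1,2,3\}$.
Fix $k$.
By Lemma~\ref{lem:spread} the moment $\EE X_j^k$ is at most the sum of $q^{|\partial H_1\cup\dots\cup\partial H_k|-1}$ over all $k$-tuples of such blocks.
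We choose the blocks one after another.
There are $O(1)$ possibilities for $R_i=H_i\cap(F\cup H_1\cup\dots\cup H_{i-1})$, and all sites in $\partial H_i-\partial R_i$ are new.
If $|R_i|\geq d$, then each further element of $H_i$ has at most $n$ choices and brings at least $d$ new sites.
This contributes a factor $O(1)$.
If $R_i=F$, then \eqref{eq:growth} bounds the factor by $n^jq^{dj+\binom{j-1}2-1}$.
This is $O(1/p)$ for $j\leq2$ and $O(1)$ for $j=3$.

Thus $pX_1$, $pX_2$ and $X_3$ have bounded moments of each fixed order $k$.
Each of them exceeds $n^{1/\sqrt k}$ with probability $O(n^{-\sqrt k})$.
Since $B_F\leq X_1+X_2$, we obtain (iii) with $L=2n^{1/\sqrt k}$ if $k=k(n)$ tends to infinity slowly enough.
\end{proof}

We call a packing with these three properties \emph{regular}.
Below, $\Lambda\geq1$ denotes a non-random quantity of order $n^{o(1)}$, which may grow from one occurrence to the next.
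The next lemma says that deleting a few blocks from a regular packing has little effect.

\begin{lemma}\label{lem:stable}
Let $\omega$ be regular, and let $S\subseteq V$ be of bounded size.
Then for all $F\in V$ we have $a_F(\omega)\leq\Lambda/p$ and
\begin{equation}\label{eq:stable1}
a_F(\omega) \ \leq \ a_F(\omega^S) \ \leq \ A_F(\omega^S) \ \leq \ a_F(\omega)+\Lambda\enspace .
\end{equation}
Further,
\begin{equation}\label{eq:stable2}
\prod_{F\in S}\max\{a_F(\omega)-\Lambda,\,0\} \ \leq \ A_S(\omega^S) \ \leq \ \prod_{F\in S}\bigl(a_F(\omega)+\Lambda\bigr)\enspace .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\mu_F\leq1/p$ and $B_F\leq L/p$.
Let $\omega'=\omega^S$, and let $U$ be the union of the deleted blocks.
Then $|U|=O(\ell)$.
In Lemma~\ref{lem:regular}(ii) only the summands $x_v$ with $v\in U$ can change when we pass to $\omega'$, so the sums remain $O(\ell)$.
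For each block $R$ of size $d$ we conclude that
\begin{equation}\label{eq:extension}
\sum_{H\supseteq R}\xi_{\partial H-\partial R}(\omega') \ \leq \ \prod_v\bigl(1+x_v(\omega')\bigr) \ \leq \ e^{O(\ell)} \ \leq \ \Lambda\enspace .
\end{equation}
The same bound holds for a larger block $R$, by using the numbers $x_v$ of any $d$-subset of $R$.
In particular, for each site $F\in V$ and each $v\notin F$ we have
\begin{equation}\label{eq:codegree}
\sum_{H\supseteq F+v}\xi_{\partial H-F}(\omega') \ \leq \ \Lambda\enspace .
\end{equation}

Each block $H\supset F$ which is not small contains a block $R\supset F$ of size $d+2$.
So Lemma~\ref{lem:regular}(iii) and \eqref{eq:extension} yield $A_F(\omega)\leq a_F(\omega)+\Lambda$.
A term $\xi_{\partial H-F}$ can only differ between $\omega$ and $\omega'$ if $H$ contains an element of $U-F$.
Hence \eqref{eq:codegree} gives $A_F(\omega')\leq A_F(\omega)+\Lambda$.
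This is the last inequality in \eqref{eq:stable1}.
The other two hold for every packing.

The upper bound in \eqref{eq:stable2} now follows from Lemma~\ref{lem:removal}.
For the lower bound we construct terms $\gamma$ of $A_S(\omega')$ by going through the sites $F\in S$ in some order.
For each $F$ we either choose no block, at the factor $\mu_F$, or a small block $H\supset F$, at the factor $\tau_H\xi_{\partial H-F}(\omega')$.
We require that $H-F$ is disjoint from all sites in $S$ and from the blocks chosen earlier.
Then $F$ is the only site of $S$ in $H$, and the chosen blocks form a packing.
Its term is the product of the factors, and distinct choices give distinct packings.
In each step only $O(1)$ elements are forbidden.
By \eqref{eq:codegree} the available factors add up to at least $a_F(\omega)-\Lambda$.
\end{proof}

The additive errors in Lemma~\ref{lem:stable} are harmless once we know that all $a_F$ are large.

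\begin{lemma}\label{lem:lower}
Outside a negligible event we have $u_F\leq\Lambda p$ for all $F\in V$.
\end{lemma}
\begin{proof}
Fix $F$, let $\varphi(z)=\EE\,e^{-zB_F}$, and let $\beta$ be the probability that $\omega$ is not regular.
There are at least $n/2$ admissible blocks $F+v$.
For each of them let $S_v=\partial(F+v)-F$, which consists of $d-1$ sites.
By Lemma~\ref{lem:stable} there is some $\Lambda_1=n^{o(1)}$ such that each regular $\omega$ satisfies $B_F(\omega^{S_v})\leq B_F(\omega)+\Lambda_1$ and $A_{S_v}(\omega^{S_v})\leq(\Lambda_1/p)^{d-1}$.
For $0\leq z\leq1/\Lambda_1$ we get from Lemma~\ref{lem:removal} that
\[
-\varphi'(z) \ \geq \ \sum_v\EE\bigl[\xi_{S_v}e^{-zB_F}\bigr] \ \geq \ \lambda\,(\varphi(z)-\beta)\,,\qquad\text{where}\quad
\lambda=\frac n{2e}\Bigl(\frac p{\Lambda_1}\Bigr)^{d-1}\geq\frac1{\Lambda p}\enspace .
\]
Hence $\varphi(z)\leq\beta+e^{-\lambda z}$ in this range.
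For fixed $K$ we may take $z=2K\log n/\lambda$, and so
\[
\PP(B_F\leq\lambda/2) \ \leq \ e^{z\lambda/2}\varphi(z) \ \leq \ n^K\beta+n^{-K}\enspace .
\]
As $\beta$ is negligible and $K$ is arbitrary, a union bound over $F$ finishes the proof.
\end{proof}

We call a packing \emph{good} if it is regular and satisfies the bound of Lemma~\ref{lem:lower}.
For good $\omega$, any $S$ of bounded size and any $G\in V$, Lemma~\ref{lem:stable} yields
\begin{equation}\label{eq:good}
u_G(\omega^S) \ = \ (1+O(\Lambda p))\,u_G(\omega)\qquad\text{and}\qquad \frac1{A_S(\omega^S)} \ = \ (1+O(\Lambda p))\,u_S(\omega)\enspace .
\end{equation}

\begin{proposition}\label{prop:selfconsistent}
Outside a negligible event the vector $u$ satisfies \eqref{eq:meanfield} with $\delta=\Lambda p^{1/3}$.
\end{proposition}
\begin{proof}
Fix $F\in V$.
In this proof $H$ ranges over the small blocks containing $F$, and $S_H=\partial H-F$.
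We put
\[
U_F \ = \ \sum_H\tau_H\,u_{S_H}\qquad\text{and}\qquad D \ = \ B_F-U_F \ = \ \sum_H\tau_H\,(\xi_{S_H}-u_{S_H})\enspace .
\]
Then $(\mu_F-1)u_F+\Phi(u)_F=u_F(\mu_F+U_F)=1-u_FD$.
By Lemma~\ref{lem:lower} it suffices to show that the event $|D|>p^{-2/3}$ is negligible.

For good $\omega$ we have $U_F\leq\Lambda/p$ by \eqref{eq:growth}.
Together with \eqref{eq:stable1} and \eqref{eq:good} this gives $|D(\omega^{S_H})-D(\omega)|\leq\Lambda$.
Fix $k\geq1$.
Lemma~\ref{lem:removal}, applied to $f=D^{2k-1}$, shows that
\[
\EE\,D^{2k} \ = \ \EE\sum_H\tau_H\left(\frac{D(\omega^{S_H})^{2k-1}}{A_{S_H}(\omega^{S_H})}-u_{S_H}(\omega)\,D(\omega)^{2k-1}\right)\enspace .
\]
We always have $|D|\leq n^2$, $A_S\geq1$ and $u_S\leq1$.
So the packings which are not good make a negligible contribution.
For good $\omega$, by \eqref{eq:good} and the mean value theorem, the expression in parentheses has absolute value at most
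\[
\Lambda\,u_{S_H}\cdot\Bigl(p\,(|D|+1)^{2k-1}+(|D|+1)^{2k-2}\Bigr)\enspace .
\]
We sum over $H$ and use $U_F\leq\Lambda/p$ again.
For $x=(\EE\,D^{2k})^{1/2k}$ H\"older's inequality now gives
\[
x^{2k} \ \leq \ \Lambda\,\bigl((x+1)^{2k-1}+p^{-1}(x+1)^{2k-2}\bigr)\enspace ,
\]
whence $x\leq\Lambda p^{-1/2}$.
Therefore $\PP(|D|>p^{-2/3})\leq(\Lambda p^{1/6})^{2k}$ for each fixed $k$.
\end{proof}

We are ready to remove the tilt.

\begin{theorem}\label{thm:vacancy}
Let $V$ be $\kappa$-complete.
For every $\Gamma\subseteq V$ we have
\[
Z_\tau(V-\Gamma) \ \leq \ q^{|\Gamma|}\,Z_\tau(V)\enspace .
\]
If $\Gamma$ has bounded size, then $Z_\tau(V-\Gamma)=(1+o(1))\,p^{|\Gamma|}\,Z_\tau(V)$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:selfconsistent} and~\ref{prop:monotone} the inequality $\sum_F(\mu_F-1)(u_F-3p/2)\leq0$ fails with some negligible probability $\beta$.
Since $u_F\leq1$ always holds, we get
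\[
\sum_{F\in V}(\mu_F-1)\bigl(\EE\,u_F-\tfrac32p\bigr) \ \leq \ \beta\sum_{F\in V}(\mu_F-1)\enspace .
\]
On the other hand, if $\mu_F>1$, then Lemmas~\ref{lem:spread} and~\ref{lem:removal} give
\[
2p \ = \ \EE\,\xi_F \ = \ \EE\bigl[1/A_F(\omega^F)\bigr] \ \leq \ \EE\,u_F\enspace .
\]
As $\beta<p/2$ we conclude that $\mu_F=1$ for all $F\in V$.

It follows that $Z_\tau(V-\Gamma)/Z_\tau(V)=\EE\,\xi_\Gamma$, and the first claim is Lemma~\ref{lem:spread}.
Moreover, Proposition~\ref{prop:monotone} now says that $u_F=(1+o(1))p$ for all $F$, outside a negligible event.
The second claim follows from $\EE\,\xi_\Gamma=\EE[1/A_\Gamma(\omega^\Gamma)]$ and \eqref{eq:good}.
\end{proof}

There is a matching lower bound if the remaining sites form a $\kappa$-complete set.

\begin{corollary}\label{cor:vacancy-lower}
Let $\Gamma\subseteq V_n$ be such that $V=V_n-\Gamma$ is $\kappa$-complete.
Then $Z(V)\geq(p/C)^{|\Gamma|}Z_n$ for a constant $C$.
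\end{corollary}
\begin{proof}
Sort the packings of $V_n$ by the set $\gamma$ of their blocks which contain a site from $\Gamma$.
The other blocks form a packing of $V-\partial\gamma$.
Theorem~\ref{thm:vacancy} gives $Z(V-\partial\gamma)\leq q^{|\partial\gamma|-|\Gamma|}Z(V)$.
Hence
\[
Z_n \ \leq \ q^{-|\Gamma|}Z(V)\prod_{F\in\Gamma}\Bigl(1+\sum_{H\supset F}q^{|\partial H|}\Bigr)\enspace ,
\]
and the claim follows from \eqref{eq:blocksum}.
\end{proof}

\section{Matroids which are not paving}\label{sec:nonpaving}
\noindent
In this section we compare arbitrary matroids with packings.
Let $M$ be a $(d,n)$-matroid.
We call a hyperplane \emph{degenerate} if it contains a dependent site.
Let $\cD(M)$ be the family of degenerate hyperplanes, and let $\Gamma(M)$ be the set of all sites contained in them.
Then $M$ is paving if and only if $\cD(M)$ is empty.

Each site lies in a hyperplane, and an independent site lies in exactly one.
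So the non-degenerate hyperplanes with at least $d$ elements form a packing $\omega(M)$ of $V_n-\Gamma(M)$, and its vacant sites are the remaining hyperplanes.
In particular, $M$ is determined by $\cD(M)$ and $\omega(M)$.
If the members of a family $\cD$ contain $g$ sites altogether, then Theorem~\ref{thm:vacancy} shows that
\begin{equation}\label{eq:fiber}
\bigl|\{M : \cD(M)=\cD\}\bigr| \ \leq \ q^g\,Z_n\enspace .
\end{equation}
Each of the $g$ sites thus costs a factor of order $n^{-1/d}$.
We show next that the number of families $\cD$ grows only by a factor of order $n^{1/(d+1)}$ per site.
The encoding uses a closure operator from the theory of erections of Crapo \cite{Cra70} and Knuth \cite{Knu75}, which was applied to enumeration in \cite{PP17}.

\begin{lemma}\label{lem:encoding}
Each loop-free $(d,n)$-matroid $M$ which is not paving has $|\Gamma(M)|\geq n-d+2$.
Those with $|\Gamma(M)|=g$ give rise to at most $16^g\,n^{g/(d+1)}$ distinct families $\cD(M)$.
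\end{lemma}
\begin{proof}
Let $\cY\neq\emptyset$ be the family of $(d{-}2)$-sets which lie in a dependent site.
Let $\Gamma_0$ be the set of sites which contain a member of $\cY$.
Each hyperplane containing some $Y\in\cY$ is degenerate, because $Y$ is dependent or $\cl(Y)\neq Y$.
Hence $\Gamma_0\subseteq\Gamma(M)$.
This gives the first claim, and double counting yields
\begin{equation}\label{eq:Y}
(n-d+2)\,|\cY| \ \leq \ (d-1)\,g\enspace .
\end{equation}

We first record $\cY$, which of its members are independent, and which of those have the same closure.
For this it suffices to list the members, each with a pointer to another member or with a mark.
By \eqref{eq:Y} there are $n^{O(g/n)}\leq2^g$ possibilities.
These data determine the independent $(d{-}2)$-sets $Y$ and their closures.
Indeed, if $Y\notin\cY$, then $Y$ is independent and closed.
If $Y\in\cY$ is independent, then all bases of $\cl(Y)$ lie in $\cY$, and their union is $\cl(Y)$ as there are no loops.

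We call a set \emph{saturated} if it contains the closure of each of its independent $(d{-}2)$-subsets.
Flats are saturated.
The smallest saturated superset of a given set, its \emph{saturation}, is determined by the recorded data.

Let $H$ be a degenerate hyperplane.
It contains a flat $G$ of rank $d-2$ with at least $d-1$ elements.
Extend a basis of $G$ to a basis $F_H$ of $H$.
Then $F_H\in\Gamma_0$, and the saturation $H_0$ of $F_H$ has at least $d$ elements.
As long as $H_{i-1}\neq H$, pick $v_i\in H-H_{i-1}$, and let $H_i$ be the saturation of $H_{i-1}+v_i$.
This process reaches $H$ after some number $k=k_H\geq0$ of steps.

The set $H_{i-1}$ has at least $|H_{i-1}|\geq d+i-1$ independent subsets $Y$ of size $d-2$.
Namely, there are $d-1$ of them in $F_H$, and each further element extends to one by elements of $F_H$.
Since $H_{i-1}$ is saturated, each $Y+v_i$ is an independent site.
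It lies in $H_i$ but not in $H_{i-1}$.
Counting $F_H$ too, the number of independent sites in $H$ is at least
\[
1+\sum_{i=1}^k(d+i-1) \ \geq \ (d+1)\,k\enspace .
\]
Distinct hyperplanes do not share an independent site, so $\sum_Hk_H\leq g/(d+1)$.

To specify $\cD(M)$ it remains to choose the set of all $F_H$ inside $\Gamma_0$, the numbers $k_H$, and the elements $v_i$.
There are at most $2^g$, $4^g$ and $n^{g/(d+1)}$ choices, respectively.
\end{proof}

Together with \eqref{eq:fiber} this shows that the number of loop-free $(d,n)$-matroids with $|\Gamma(M)|=g>0$ is at most
\begin{equation}\label{eq:peierls}
\Bigl(96\,n^{-\frac1{d(d+1)}}\Bigr)^g\,Z_n\enspace .
\end{equation}
Summing over $g\geq n-d+2$ we see that almost all loop-free $(d,n)$-matroids are paving.
In particular, there are $O(Z_k)$ loop-free $(d,k)$-matroids.
Choose the set of loops, and apply Theorem~\ref{thm:vacancy} to the sites which contain the element $n$.
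This bounds the number of $(d,n)$-matroids with a loop by
\begin{equation}\label{eq:loops}
O(2^nZ_{n-1})\,,\qquad\text{where}\quad Z_{n-1} \ \leq \ q^{\binom{n-1}{d-2}}Z_n\enspace .
\end{equation}
At this point we know that almost all $(d,n)$-matroids are paving.
The rest of this section determines the rate, which is governed by
\[
c_d \ = \ \min\left\{\frac{d-1}d,\ \frac{(d+1)(d-2)}{4d}\right\}\enspace .
\]
The second term is the smaller one precisely for $d=3$ and $d=4$.

\begin{proposition}\label{prop:upper}
At most $n^{-c_dn}e^{O(n)}Z_n$ of the $(d,n)$-matroids are not paving.
\end{proposition}
\begin{proof}
We write $c=c_d$.
By \eqref{eq:loops} the matroids with a loop obey the bound; for $d=3$ note that $c=1/3$.
By \eqref{eq:peierls} and $c<1$ so do the loop-free matroids with $|\Gamma(M)|\geq d(d+1)n$.
So let $M$ be loop-free and not paving, with $|\Gamma(M)|<d(d+1)n$.
Then each degenerate hyperplane has $O(\sqrt n)$ elements.
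By \eqref{eq:Y} the union $X$ of all dependent sites has bounded size.

Let $G_1,\dots,G_r$ be the flats of rank $d-2$ with at least $d-1$ elements.
They are subsets of $X$, we have $1\leq r=O(1)$, and a hyperplane is degenerate if and only if it contains some $G_i$.
We call a degenerate hyperplane \emph{exceptional} if it is spanned by a subset of $X$.
There are $O(1)$ of these.
Hence there are $e^{O(n)}$ choices for $X$, the flats $G_i$ and the exceptional hyperplanes.
We fix one such choice.

Each other degenerate hyperplane $H$ satisfies $H\cap X=G_i$ for some $i$.
The hyperplanes containing $G_i$ partition $[n]-G_i$.
So the sets $T=H-G_i$ for the non-exceptional ones partition a known set of size $N_i=n-O(\sqrt n)$.
These $r$ partitions determine $\cD(M)$.
If $|T|=k$, then $G_i\cup T$ contains at least $f(k)=\binom{d-1+k}{d-1}-1$ sites which are not contained in $X$.
These sites are independent, so they lie in no other hyperplane.
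By \eqref{eq:fiber} the number of matroids for our fixed choice is at most
\[
Z_n\prod_{i=1}^r\Sigma(N_i)\,,\qquad\text{where}\quad\Sigma(N) \ = \ \sum_{\Pi}\ \prod_{T\in\Pi}q^{f(|T|)}\enspace ,
\]
and $\Pi$ ranges over the partitions of an $N$-set.

We claim that $f(k)\geq d\,((1+c)k-1)$ for all $k\geq1$.
For $k=1$ and $k=2$ these are the two inequalities which define $c$.
For $k\geq2$ we have $f(k+1)-f(k)\geq\binom{d+1}3\geq d(1+c)$, and the claim follows by induction.
At most $2^nn^{N-j}$ partitions of an $N$-set have $j$ parts, where $N\leq n$.
Therefore
\[
\Sigma(N) \ \leq \ \sum_{j=1}^N2^n\,n^{N-j}\,(q^d)^{(1+c)N-j} \ \leq \ e^{O(n)}\,n^{-cN}\enspace .
\]
Thus $\Sigma(N_i)\leq e^{O(n)}n^{-cn}\leq1$ for each $i$, and this completes the proof.
\end{proof}

The bound is attained by matroids with a single dependent site.
To see that they are not split we use the following consequence of \cite[Proposition~1, Lemma~6 and Theorem~11]{JS17}.
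If $M$ is a connected split matroid, and $X$ is a dependent proper flat such that $M|X$ and $M/X$ are connected, then $M|X$ and $M/X$ are uniform.

\begin{proposition}\label{prop:lower}
At least $n^{-c_dn}e^{O(n)}Z_n$ of the $(d,n)$-matroids are not split.
\end{proposition}
\begin{proof}
Let $X=[d-1]$, and let $\Pi$ be a partition of $[n]-X$ into singletons and $j\geq1$ pairs.
Let $\Gamma$ be the set of sites contained in $X\cup T$ for some $T\in\Pi$.
A site $F$ lies in $\Gamma$ if and only if $|F-X|\leq1$ or $F-X\in\Pi$.
Hence
\[
|\Gamma| \ = \ (d-1)n+\tbinom{d-1}2j+O(1)\enspace .
\]
Let $V=V_n-\Gamma$ and $F\in V$.
The block $F+v$ is admissible unless $v$ lies in $X$ or is paired with an element of $F$.
So $V$ is $(2d{-}2)$-complete.

Given a packing $\omega$ of $V$, consider the family formed by the sets $X\cup T$, the blocks of $\omega$ and its vacant sites.
Each site lies in a member of this family, and each site other than $X$ lies in exactly one.
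So the members are pairwise incomparable proper subsets of $[n]$.
Any two of them meet in $X$ or in at most $d-2$ elements.
In both cases the intersection together with any further element lies in a member.
By the hyperplane axioms \cite[\S2.1]{Oxl11} our family is the set of hyperplanes of a matroid $M$.
No set of size $d-1$ spans $M$, whereas a site $F\neq X$ together with an element outside its hyperplane does.
Thus $M$ has rank $d$, and $X$ is its only dependent site.

The set $X$ is a circuit and a flat.
The contraction $M/X$ has rank two, and its parallel classes are the parts of $\Pi$.
So it is connected but not uniform.
If $T\in\Pi$ is a pair and $x\in X$, then $(X-x)\cup T$ is a circuit, so $X$ is not a separator.
As $M|X$ and $M/X$ are connected, $M$ is connected too.
It follows that $M$ is not split.

Distinct choices of $\Pi$ and $\omega$ give distinct matroids.
By Corollary~\ref{cor:vacancy-lower} each $\Pi$ yields at least $e^{O(n)}n^{-|\Gamma|/d}Z_n$ of them.
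For $j=1$ this is $e^{O(n)}n^{-(d-1)n/d}Z_n$.
For $j=\lfloor(n-d+1)/2\rfloor$ there are $e^{O(n)}n^{n/2}$ choices of $\Pi$, and
\[
\frac{d-1}d+\frac1{2d}\binom{d-1}2-\frac12 \ = \ \frac{(d+1)(d-2)}{4d}\enspace .
\]
The larger of the two resulting bounds is the one claimed.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq3$ be fixed.
Among all $(d,n)$-matroids, the proportion of those which are not paving and the proportion of those which are not split are both $n^{-c_dn}e^{O(n)}$.
In particular, almost all $(d,n)$-matroids are paving.
\end{theorem}
\begin{proof}
Connected paving matroids are split by \cite[Theorem~19]{JS17}.
A disconnected paving $(d,n)$-matroid is isomorphic to $U_{1,1}\oplus U_{d-1,n-1}$, which is split by \cite[Proposition~15]{JS17}.
Proposition~\ref{prop:upper} gives $m(d,n)=(1+o(1))Z_n$, and now Propositions~\ref{prop:upper} and~\ref{prop:lower} yield both estimates.
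\end{proof}

The assumption $d\geq3$ cannot be relaxed to $d\geq 2$.
In rank two there are $b_{n+1}-2^n$ matroids, of which only $b_n-1$ are paving, where $b_n$ is the Bell number; see \cite{PP17}.

\section{The typical matroid}\label{sec:typical}
\noindent
Now we use the second part of Theorem~\ref{thm:vacancy} to describe the hyperplanes of a uniformly random $(d,n)$-matroid.

\begin{theorem}\label{thm:local}
Let $H_1,\dots,H_j$ be subsets of $[n]$, each with at least $d-1$ elements, no two of which contain a common site.
If $j$ and the sizes are bounded, then the proportion of $(d,n)$-matroids in which all these sets are hyperplanes is
\[
(1+o(1))\,p^{|\partial H_1|+\dots+|\partial H_j|}\enspace .
\]
\end{theorem}
\begin{proof}
The paving matroids with these hyperplanes correspond to the packings of $V_n-\bigcup_i\partial H_i$.
Theorem~\ref{thm:vacancy} counts them.
By Theorem~\ref{thm:main} the other matroids form a negligible proportion.
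\end{proof}

For fixed $k\geq d-1$ let $h_k$ be the number of hyperplanes of size $k$, and let
\[
\alpha_k \ = \ k-\frac1d\binom k{d-1}\enspace .
\]
Table~\ref{tab:exponents} lists these exponents up to the first negative value.

\begin{table}[ht]
\centering
\caption{The exponents $\alpha_k$}\label{tab:exponents}
\begin{tabular}{lccccccc}
\toprule
$d\backslash k$ & $d-1$ & $d$ & $d+1$ & $d+2$ & $d+3$ & $d+4$ & $d+5$\\
\midrule
$3$ & $5/3$ & $2$ & $2$ & $5/3$ & $1$ & $0$ & $-4/3$\\
$4$ & $11/4$ & $3$ & $5/2$ & $1$ & $-7/4$ & &\\
$5$ & $19/5$ & $4$ & $3$ & $0$ & $-6$ & &\\
$\geq6$ & $d-1-\frac1d$ & $d-1$ & $\frac{d+1}2$ & $\frac{(d+2)(5-d)}6$ & & &\\
\bottomrule
\end{tabular}
\end{table}

\begin{corollary}\label{cor:sizes}
If $\alpha_k>0$, then almost all $(d,n)$-matroids have $h_k=(1+o(1))\binom nkp^{\binom k{d-1}}$.
The largest hyperplane of almost every $(d,n)$-matroid has $d+1$ elements if $d\geq6$, six elements if $d=4$, and six or seven elements if $d\in\{3,5\}$.
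The limit distribution of $h_7$ is Poisson, with mean $(\sqrt3-1)^7/7!$ for $d=3$ and with mean $1/7!$ for $d=5$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} we may consider a random paving matroid.
In almost all $j$-tuples of $k$-sets no two members contain a common site, and the other tuples never consist of distinct hyperplanes.
So the $j$-th factorial moment of $h_k$ is asymptotic to $\bigl(\binom nkp^{\binom k{d-1}}\bigr)^j$.
For $\alpha_k>0$ Chebyshev's inequality gives the concentration.
For $\alpha_k=0$ the method of moments gives the Poisson limit.
By the first part of Theorem~\ref{thm:vacancy}, the probability that there is a hyperplane of size at least $k\geq d$ is at most $\sum_{i\geq k}\binom niq^{\binom i{d-1}}$.
As in \eqref{eq:blocksum} this is $O(n^{\alpha_k})$.
The claims can now be read off Table~\ref{tab:exponents}.
\end{proof}

For $d=3$ we get $h_3\sim(\sqrt3-1)n^2/6$ and $h_4\sim(2-\sqrt3)n^2/12$.
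These are the optimal values in the variational problem of \cite{KSS23}.

Let $s(d,n)$ be the number of sparse paving $(d,n)$-matroids.
For $d\geq4$ it follows from \cite{Lee26} that $\log m(d,n)-\log s(d,n)=o(n^{d-1-1/d})$.
Here is the true size of this difference.

\begin{theorem}\label{thm:sparse}
For fixed $d\geq4$ we have
\[
\log\frac{m(d,n)}{s(d,n)} \ = \ (1+o(1))\,\frac{n^{(d+1)/2}}{(d+1)!}\enspace .
\]
\end{theorem}
\begin{proof}
The polynomial $Z_\tau(V_n)$ takes the value $s(d,n)$ at $\tau=0$ and the value $Z_n\sim m(d,n)$ at $\tau=1$.
By Theorem~\ref{thm:vacancy} we have, uniformly for $0<\tau\leq1$,
\[
\frac{\partial}{\partial\tau}\log Z_\tau(V_n) \ = \ \sum_{|H|>d}\frac{Z_\tau(V_n-\partial H)}{Z_\tau(V_n)}
 \ = \ (1+o(1))\binom n{d+1}p^{\binom{d+1}2}+O(n^{\alpha_{d+2}})\enspace .
\]
Since $\alpha_{d+2}\leq1$, the claim follows by integration.
\end{proof}

The statistics in \cite{JS17} count isomorphism classes.
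As $c_d<1$, Theorem~\ref{thm:main} does not carry over to that count by merely dividing by $n!$.
So we also need to control automorphisms.

\begin{theorem}\label{thm:unlabeled}
For fixed $d\geq3$ almost all isomorphism classes of $(d,n)$-matroids are paving.
\end{theorem}
\begin{proof}
Let $\sigma$ be a permutation of $[n]$ which moves $k>0$ elements, and let $\Gamma$ be the set of sites which it moves.
Counting the sites which contain a moved element $x$ but not $\sigma(x)$ gives $|\Gamma|\geq\frac k{d-1}\binom{n-2}{d-2}$.
In a $\sigma$-invariant packing of $V_n$ the blocks which contain a site from $\Gamma$ form a union $\gamma$ of orbits.
Put $\tilde q=n^{-1/(d+1)}$, so that $\tilde q^2\leq q\leq\tilde q$.
By Theorem~\ref{thm:vacancy} the proportion of packings which are $\sigma$-invariant is at most
\[
\sum_\gamma q^{|\Gamma\cup\partial\gamma|} \ \leq \ (q/\tilde q)^{|\Gamma|}\sum_\gamma\tilde q^{|\partial\gamma|}
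 \ \leq \ (q/\tilde q)^{|\Gamma|}\exp\Bigl(\sum_\Omega\tilde q^{|\partial\Omega|}\Bigr)\enspace .
\]
Here $\Omega$ ranges over the orbits of blocks which are packings and cover some $F\in\Gamma$.
For a given $F$, the orbits with at least two blocks contribute $O(1)$ by \eqref{eq:blocksum}.
A fixed block which contains $F$ also contains $\sigma(F)$, and thus a prescribed $d$-set.
By \eqref{eq:growth} these blocks contribute at most $\sum_jn^j\tilde q^{(d+1)j}/j!=e$.
So the proportion above is at most $(Cq/\tilde q)^{|\Gamma|}$ for a constant $C$.
At most $n^k$ permutations move $k$ elements.
We conclude that the number of pairs of a permutation $\sigma\neq\mathrm{id}$ and a $\sigma$-invariant packing is at most
\begin{equation}\label{eq:invariant}
n^{-\varepsilon n^{d-2}}Z_n
\end{equation}
for a constant $\varepsilon>0$.
By Burnside's lemma there are $(1+o(1))Z_n/n!$ paving classes.
It remains to show that there are $o(Z_n/n!)$ other classes.

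Let $d\geq4$.
By \eqref{eq:peierls} and \eqref{eq:loops} only $o(Z_n/n!)$ matroids have a loop or satisfy $|\Gamma(M)|\geq2d(d+1)n$.
We apply Burnside's lemma to the remaining non-paving matroids.
The identity fixes $o(Z_n)$ of them.
By Lemma~\ref{lem:encoding} they have $n^{O(n)}$ families $\cD(M)$, and each automorphism of $M$ fixes $\omega(M)$.
By \eqref{eq:invariant} all other permutations together contribute $o(Z_n)$, too.

For $d=3$ paving means simple.
A non-simple class is determined by its simplification, on $k<n$ elements, and by one of at most $2^n$ choices for the sizes of the parallel classes.
By \eqref{eq:loops} the sequence $Z_k/k!$ is eventually increasing, and the number of non-simple classes is $O(n2^nZ_{n-1}/(n-1)!)=o(Z_n/n!)$.
\end{proof}

Finally we return to split matroids and the Dressian $\Dr(d,n)$, the fan of regular matroid subdivisions of the hypersimplex.
The \emph{corank vector} of a $(d,n)$-matroid assigns to each $d$-set the difference between $d$ and its rank.
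The \emph{series-free lift} is a free extension followed by a series extension at the new element.

\begin{corollary}\label{cor:dressian}
Let $d\geq3$ be fixed. Almost every $(d,n)$-matroid $M$ has the following properties.
\begin{enumerate}[(i)]
\item The dual of $M$ is split but not paving.
\item The corank vector of $M$ lies in the relative interior of a simplicial cone of $\Dr(d,n)$.
The dimension of that cone is asymptotic to $n^{d-1}/d!$ for $d\geq4$, and to $\sqrt3\,n^2/12$ for $d=3$.
\item The corank vector of the series-free lift of $M$ spans a ray of $\Dr(d+1,n+2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Almost every $M$ is a connected paving matroid, hence split, and has a hyperplane of size $d+1$.
The complement of that hyperplane is a circuit of size $n-d-1$ in the dual.
Split matroids are closed under duality \cite[Proposition~44]{JS17}, and this proves (i).
By \cite[Remark~20 and Proposition~30]{JS17} the corank vector of a connected paving matroid lies in the relative interior of a simplicial cone whose dimension is the number of dependent hyperplanes.
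So (ii) follows from Corollary~\ref{cor:sizes}.
Property (iii) holds for each connected split matroid \cite[Theorem~41]{JS17}.
\end{proof}

Thus in fixed corank at least three almost all matroids are split, although almost none is paving.

\section{Concluding remarks and open questions}
\noindent
By a diagonal argument, almost all $(d,n)$-matroids are paving also if $d$ tends to infinity sufficiently slowly.
However, our proof relies on $p\approx n^{-1/d}$ being small, since this is the relative effect of deleting one block in \eqref{eq:good}.
For $d$ of order $\log n$ or larger a different idea is needed.

\begin{question}
Are almost all $(d,n)$-matroids paving, or at least split, uniformly for $3\leq d\leq n/2$?
\end{question}

A positive answer for split matroids would imply, by duality, that almost all matroids on $n$ elements are split.

\smallskip

Theorem~\ref{thm:main} reduces the enumeration of $(d,n)$-matroids, up to a factor $1+o(1)$, to the enumeration of packings.
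We have used the mean field equations only to first order.

\begin{question}
Does $\log m(d,n)$ admit an explicit expansion in $\log n$ and powers of $n^{1/d}$ with error $o(1)$?
\end{question}

\smallskip

Corollary~\ref{cor:dressian} concerns the cones of the Dressian which come from typical matroids.
It says nothing about a typical cone; see Pendavingh \cite{Pen24} for bounds on the number of cones.
The tropical counterpart of our main result would be a positive answer to the following.

\begin{question}
For fixed $d\geq3$, are almost all cones of $\Dr(d,n)$ spanned by compatible hypersimplex splits?
\end{question}

\begin{thebibliography}{MNWW11}

\bibitem[ALWZ21]{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
\emph{Ann. of Math. (2)}, 194:795--815, 2021.

\bibitem[BCN89]{BCN89}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\emph{Distance-regular graphs}.
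Springer, 1989.

\bibitem[BF26]{BF26}
P.~Bennett and A.~Frieze.
Binomial random matroids.
Preprint arXiv:2603.10293, 2026.

\bibitem[CD10]{CD10}
S.~Chatterjee and P.~S. Dey.
Applications of Stein's method for concentration inequalities.
\emph{Ann. Probab.}, 38:2443--2485, 2010.

\bibitem[Cha07]{Cha07}
S.~Chatterjee.
Stein's method for concentration inequalities.
\emph{Probab. Theory Related Fields}, 138:305--321, 2007.

\bibitem[CR70]{CR70}
H.~H. Crapo and G.-C. Rota.
\emph{On the foundations of combinatorial theory: Combinatorial geometries}.
MIT Press, 1970.

\bibitem[Cra70]{Cra70}
H.~H. Crapo.
Erecting geometries.
\emph{Ann. New York Acad. Sci.}, 175:89--92, 1970.

\bibitem[HPP22]{HPP22}
R.~van~der Hofstad, R.~Pendavingh, and J.~van~der Pol.
The number of partial Steiner systems and $d$-partitions.
\emph{Adv. Comb.}, 2022. arXiv:1811.11810.

\bibitem[JS17]{JS17}
M.~Joswig and B.~Schr\"oter.
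Matroids from hypersimplex splits.
\emph{J. Combin. Theory Ser. A}, 151:254--284, 2017.

\bibitem[KK98]{KK98}
J.~Kahn and J.~H. Kim.
Random matchings in regular graphs.
\emph{Combinatorica}, 18:201--226, 1998.

\bibitem[Knu75]{Knu75}
D.~E. Knuth.
Random matroids.
\emph{Discrete Math.}, 12:341--358, 1975.

\bibitem[KSS23]{KSS23}
M.~Kwan, A.~Sah, and M.~Sawhney.
Enumerating matroids and linear spaces.
\emph{C. R. Math. Acad. Sci. Paris}, 361, 2023. arXiv:2112.03788.

\bibitem[KZ24]{KZ24}
A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
\emph{Adv. Math.}, 445, 2024.

\bibitem[Lee24]{Lee24}
H.~Lee.
Random matchings in linear hypergraphs.
Preprint, 2024.

\bibitem[Lee26]{Lee26}
H.~Lee.
Matching statistics in regular hypergraphs and applications.
Preprint arXiv:2611.17197, 2026.

\bibitem[MNWW11]{MNWW11}
D.~Mayhew, M.~Newman, D.~Welsh, and G.~Whittle.
On the asymptotic proportion of connected matroids.
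\emph{European J. Combin.}, 32:882--890, 2011.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid theory}.
Oxford University Press, second edition, 2011.

\bibitem[Pen24]{Pen24}
R.~Pendavingh.
Bounds on the number of cells and the dimension of the Dressian.
Preprint arXiv:2408.09466, 2024.

\bibitem[PP15]{PP15}
R.~Pendavingh and J.~van~der Pol.
On the number of matroids compared to the number of sparse paving matroids.
\emph{Electron. J. Combin.}, 22(2):P2.51, 2015.

\bibitem[PP17]{PP17}
R.~Pendavingh and J.~van~der Pol.
Enumerating matroids of fixed rank.
\emph{Electron. J. Combin.}, 24(1):P1.8, 2017.

\end{thebibliography}

\end{document}
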